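# On complex structures for real reductive Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all left-invariant complex structures on a real reductive Lie group, with no regularity hypothesis. To each of them we attach a parabolic subalgebra and an explicit structure on its Levi factor, and we determine the inverse process. This gives a canonical normal form, the list of closed conjugacy classes and the list of connected components. We deduce results on balanced and pluriclosed metrics.

## 0. Introduction

Let $\mathfrak g_0$ be a finite dimensional real reductive Lie algebra, $\mathfrak g$ its complexification and $\sigma$ the conjugation. A **complex structure** on $\mathfrak g_0$ is a complex subalgebra $\mathfrak q$ such that $\mathfrak g=\mathfrak q\oplus\sigma\mathfrak q$. This is the same as a left-invariant complex structure on a Lie group with Lie algebra $\mathfrak g_0$. These subalgebras form a subset $\mathcal J$ of a Grassmannian, which is non-empty exactly when $\dim\mathfrak g_0$ is even [Mo]. We put $G_0=\mathrm{Int}\,\mathfrak g_0$ and $G=\mathrm{Int}\,\mathfrak g$. The problem is to describe $\mathcal J$ and the action of $G_0$ on it.

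A complex structure is **regular** if it is normalized by a $\sigma$-stable Cartan subalgebra. The algebra $\mathfrak g_0$ is **inner** if it has a Cartan subalgebra whose roots are all imaginary. Snow [Sn] described the regular structures, and proved that there are no others when $\mathfrak g_0$ is inner.

The problem has remained open for the other algebras, such as $\mathfrak{sl}(n,\mathbb R)$, $\mathfrak{so}(2p+1,2q+1)$ and the complex simple algebras viewed as real ones. To our knowledge, the only non-inner simple algebras which have been treated are $\mathfrak{sl}(3,\mathbb R)$ ([Sa], revised in [AGT]) and $\mathfrak{sl}(2,\mathbb C)$ [KM]. Non-regular examples on $\mathfrak{sl}(2m-1,\mathbb R)$ are constructed in [FGM].

We use the method introduced by Delorme [D] for Manin triples. One attaches parabolic subalgebras to two supplementary subalgebras, descends to a Levi subalgebra, reaches a "bottom", and then lifts. In [D] the parabolic subalgebras come from the isotropy of the two summands. Here there is no isotropy, and our first theorem replaces it.

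Fix a non-degenerate invariant symmetric form $B$ on $\mathfrak g$, real on $\mathfrak g_0$ and equal to the Killing form on $[\mathfrak g,\mathfrak g]$. Let $\mathfrak g=\mathfrak q\oplus\mathfrak q'$ be a direct sum of two subalgebras, and let $\pi$ be the projection onto $\mathfrak q$. The **Koszul element** $z$ of the pair is defined by
$$B(z,x)=\operatorname{tr}(\pi\circ\operatorname{ad}x),\qquad x\in\mathfrak g .$$
The pair is **complete** if $g\mathfrak q\cap\mathfrak q'=0$ for all $g\in G$.

**Theorem 1.**
*a) The element $z$ is semisimple and $\operatorname{ad}z$ has real eigenvalues. Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$ according to their sign, and put $\mathfrak p=\mathfrak l\oplus\mathfrak n$, $\mathfrak p^-=\mathfrak l\oplus\mathfrak n^-$.*

*b) One has $\mathfrak q+\mathfrak p^-=\mathfrak g=\mathfrak q'+\mathfrak p$.*

*c) The subalgebras $\mathfrak q_1=\mathfrak q\cap\mathfrak p^-$ and $\mathfrak q_1'=\mathfrak q'\cap\mathfrak p$ lie in $\mathfrak l$, and form a complete pair in $\mathfrak l$.*

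*d) For $x\in\mathfrak l$, $B(z,x)$ is the trace of $\operatorname{ad}x$ on $\mathfrak n$.*

Complete pairs can be listed (Proposition 1). This leads us to call **bottom** a triple $(\mathfrak p,\mathfrak e,\psi)$ of the following kind.

1. $\mathfrak p$ is a parabolic subalgebra opposite to $\mathfrak p^-:=\sigma\mathfrak p$. We denote by $\mathfrak n$ its nilpotent radical, by $\mathfrak l$ the Levi subalgebra $\mathfrak p\cap\mathfrak p^-$, and by $\mathfrak c$ the center of $\mathfrak l$.
2. $\mathfrak e$ is an ideal of $\mathfrak l$ with $\mathfrak l=\mathfrak e\oplus\sigma\mathfrak e$. We write $\mathfrak e=\mathfrak u\oplus\mathfrak a$, with $\mathfrak u=[\mathfrak e,\mathfrak e]$ and $\mathfrak a\subset\mathfrak c$.
3. $\psi:\mathfrak e\to\sigma\mathfrak u$ is a Lie algebra homomorphism such that $\sigma\psi$ is nilpotent.

Put $\mathfrak q_1=\{x+\psi x\mid x\in\mathfrak e\}$ and $\mathfrak r=\mathfrak q_1\oplus\mathfrak n$. Then $\mathfrak g=\mathfrak r\oplus\sigma\mathfrak r$, and we write $v=v'+v''$ accordingly. Let $X$ be the affine variety of linear maps $\Phi:\mathfrak r\to\sigma\mathfrak r$ which vanish on $\mathfrak q_1$ and satisfy, for all $x,y\in\mathfrak r$,
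$$[\Phi x,y]''+[x,\Phi y]''+[\Phi x,\Phi y]=\Phi\big([x,y]+[\Phi x,y]'+[x,\Phi y]'\big),\tag{0.1}$$
$$\operatorname{tr}\big(v\mapsto[x,\Phi v]'\big)=0 .\tag{0.2}$$
The graph of $\Phi$ is denoted by $\mathfrak q_\Phi$, and the Levi subgroup of $G$ corresponding to $\mathfrak l$ by $L$.

**Theorem 2.**
*(i) The map $(\mathfrak p,\mathfrak e,\psi,\Phi)\mapsto\mathfrak q_\Phi$ is a $G_0$-equivariant bijection onto $\mathcal J$.*

*(ii) Two bottoms $(\mathfrak p,\mathfrak e,\psi)$ and $(\mathfrak p,\tilde{\mathfrak e},\tilde\psi)$ are conjugate under $G_0$ if and only if $\tilde{\mathfrak e}=\mathfrak e$ and $\tilde\psi=g\circ\psi$ for some $g\in\mathrm{Int}(\sigma\mathfrak u)$.*

*(iii) The conjugacy classes of complex structures with a given bottom correspond to the orbits in $X$ of the normalizer of $\mathfrak q_1$ in $L$.*

Let $\psi_s$ be the homomorphism equal to $\psi$ on $\mathfrak u$ and to the semisimple part of $\psi$ on $\mathfrak a$.

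**Theorem 3.**
*(i) The $G_0$-orbit of $\mathfrak q_\Phi$ is closed in $\mathcal J$ if and only if $\Phi=0$ and $\psi=\psi_s$. The closure of every orbit contains exactly one closed orbit, that of $(\mathfrak p,\mathfrak e,\psi_s,0)$.*

*(ii) Two complex structures lie in the same connected component of $\mathcal J$ if and only if, after conjugation, they have the same $\mathfrak p$, the same $\mathfrak u$, the same $\psi|_{\mathfrak u}$, and their subspaces $\mathfrak a$ define the same orientation of $\mathfrak c\cap\mathfrak g_0$.*

The closed orbits are the points of the moduli space in the sense of invariant theory. They are thus given by:

- a triple $(\mathfrak p,\mathfrak u,\psi|_{\mathfrak u})$, for which there are finitely many choices up to conjugacy (Remark 1);
- a complex structure $\mathfrak a$ on the vector space $\mathfrak c\cap\mathfrak g_0$;
- a linear map from $\mathfrak a$ to a Cartan subalgebra of the centralizer of $\psi(\mathfrak u)$ in $\sigma\mathfrak u$, taken up to a finite group.

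We do not enumerate the non-closed orbits beyond their description in Theorem 2. A general list cannot be expected: a single variety $X$ already contains the isomorphism problem for commutative algebras (Proposition 5). The normal form nevertheless decides questions about all complex structures at once.

**Theorem 4.** *Assume that $\dim\mathfrak g_0$ is even.*

*(i) $\mathfrak q_\Phi$ is regular if and only if $\Phi=0$, $\psi=\psi_s$ and $\psi(\mathfrak u)=0$. It lies in the connected component of a regular structure if and only if $\psi(\mathfrak u)=0$.*

*(ii) All complex structures on $\mathfrak g_0$ are regular if and only if $\mathfrak g_0$ is inner.*

*(iii) If $\mathfrak g_0$ is not inner, no complex structure admits a left-invariant pluriclosed metric.*

*(iv) If $\mathfrak g$ is simple and $\mathfrak g_0$ is not inner, every complex structure admits a left-invariant balanced metric.*

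The "if" part of (ii) is Snow's theorem. Balanced and pluriclosed metrics for regular structures are studied in [GP] and [Kw1]. See also [FGM] for non-regular examples and [Kw2] for homogeneous spaces.

**Comment on proofs.** The linear form $B(z,\cdot)$ goes back to Koszul [K1], and its stabilizer was used by Hano and Kobayashi [HK]. Theorem 1 comes from applying the center of the enveloping algebra to the powers of a determinant. Its conclusion resembles the local structure theorem of [BLV] and [Kn]. The matching of simple ideals in Proposition 1 recovers a theorem of Ozeki and Koszul [K2]. As in [D], cycles of ideals are excluded by Gantmacher's fixed point theorem. Theorem 3 uses Richardson's description of closed orbits of tuples [R].

## 1. Pairs of supplementary subalgebras

We write $e^x$ for $\exp(\operatorname{ad}x)$, and $\operatorname{tr}_Vx$ for the trace of $\operatorname{ad}x$ on a stable subquotient $V$. Capital letters denote analytic subgroups of $G$. We identify $\mathfrak g$ with $\mathfrak g^*$ by $B$.

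**Lemma 1.** *Let $\Psi$ be an endomorphism of a complex semisimple Lie algebra $\mathfrak m$ with simple ideals $\mathfrak m_i$. Draw an arrow $i\to j$ when the component $\mathfrak m_i\to\mathfrak m_j$ of $\Psi$ is non-zero. The following are equivalent: (a) there is no oriented cycle; (b) $\Psi$ is nilpotent; (c) $\Psi$ fixes no non-zero vector.*

*Proof.* Clearly (a) implies (b), and (b) implies (c). Suppose that there is a cycle, and choose one of minimal length. The non-zero components of $\Psi$ are injective, so those along the cycle are bijective. The images of distinct ideals commute, so no other arrow ends on the cycle.

The sum $\mathfrak m'$ of the ideals outside the cycle is therefore stable, and $\Psi$ induces an automorphism of $\mathfrak m/\mathfrak m'$. Every automorphism of a non-zero complex semisimple Lie algebra has the eigenvalue $1$, by Gantmacher's theorem [G]. So (c) fails. ∎

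**Proposition 1.** *Let $\mathfrak l$ be complex reductive, with derived ideal $\mathfrak m$ and center $\mathfrak c$. The complete pairs $(\mathfrak q_1,\mathfrak q_1')$ in $\mathfrak l$ are exactly the pairs of graphs of homomorphisms*
$$\psi:\mathfrak e\to\mathfrak u':=[\mathfrak e',\mathfrak e'],\qquad \psi':\mathfrak e'\to\mathfrak u:=[\mathfrak e,\mathfrak e],$$
*where $\mathfrak l=\mathfrak e\oplus\mathfrak e'$ is a sum of ideals and $\psi'\psi$ is nilpotent. These data are unique. More precisely, $\mathfrak u,\mathfrak u'$ are the only supplementary ideals of $\mathfrak m$ over which $\mathfrak q_1\cap\mathfrak m$ and $\mathfrak q_1'\cap\mathfrak m$ are graphs.*

*Proof.* Given $\psi$ and $\psi'$, let $\Psi$ be the endomorphism of $\mathfrak m$ equal to $\psi$ on $\mathfrak u$ and to $\psi'$ on $\mathfrak u'$. The intersection of the two graphs is the set of fixed vectors of $\Psi$. By Lemma 1, it is zero exactly when $\psi'\psi$ is nilpotent. Conjugating one graph by an inner automorphism does not change the arrows. Hence the pairs described are complete.

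Conversely, let $(\mathfrak q_1,\mathfrak q_1')$ be complete, and let $\tilde L,\tilde Q_1,\tilde Q_1'$ be the simply connected groups. All orbits of $\tilde Q_1'\times\tilde Q_1$ on $\tilde L$ are open, so the action is transitive. The orbit map is a covering, hence a diffeomorphism.

A simply connected complex Lie group with Levi subalgebra $\mathfrak s$ retracts onto a compact group of real dimension $\dim_{\mathbb C}\mathfrak s$. Its $\pi_3$ is free, with one generator for each simple ideal of $\mathfrak s$. Let $\mathfrak s,\mathfrak s'$ be Levi subalgebras of $\mathfrak q_1,\mathfrak q_1'$. Comparing the top degrees of cohomology gives $\dim\mathfrak s+\dim\mathfrak s'=\dim\mathfrak m$. Thus $\mathfrak m=\mathfrak s\oplus\mathfrak s'$, $\mathfrak q_1\cap\mathfrak m=\mathfrak s$ and $\mathfrak q_1'\cap\mathfrak m=\mathfrak s'$.

The matrix of the isomorphism induced on $\pi_3$ has a non-zero determinant. So the simple ideals $\mathfrak s_i$ of $\mathfrak s$ and $\mathfrak s'$ can be matched with those of $\mathfrak m$ in such a way that each projection $\mathfrak s_i\to\mathfrak m_i$ is non-zero. These projections are injective, and then bijective by the count of dimensions.

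Let $\mathfrak u$ (resp. $\mathfrak u'$) be the sum of the $\mathfrak m_i$ matched with ideals of $\mathfrak s$ (resp. $\mathfrak s'$). If $\mathfrak s_i,\mathfrak s_j$ are distinct ideals of $\mathfrak s$, the projection of $\mathfrak s_j$ to $\mathfrak m_i$ is central, hence zero. So $\mathfrak s$ is a graph over $\mathfrak u$, and likewise $\mathfrak s'$ is a graph over $\mathfrak u'$.

The projections $\mathfrak a,\mathfrak a'$ of $\mathfrak q_1,\mathfrak q_1'$ to $\mathfrak c$ are supplementary, by dimension. Then $\mathfrak q_1$ is the graph of a map $\psi:\mathfrak u\oplus\mathfrak a\to\mathfrak u'$, which is a homomorphism because $\mathfrak q_1$ is a subalgebra. The same holds for $\mathfrak q_1'$. Nilpotency follows from the first paragraph.

Finally, a second pair of ideals would give a second matching. This is a permutation which moves indices only along arrows. There is no cycle, so it is the identity. ∎

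*Beginning of the proof of Theorem 1.* Put $\theta=B(z,\cdot)$. It equals $\operatorname{tr}_{\mathfrak q}$ on $\mathfrak q$ and $\operatorname{tr}_{\mathfrak g/\mathfrak q'}=-\operatorname{tr}_{\mathfrak q'}$ on $\mathfrak q'$. It vanishes on the center of $\mathfrak g$. Consider the regular function
$$f(g)=\det(\pi\circ g|_{\mathfrak q}),\qquad g\in G .$$
It is non-zero at $g$ exactly when $g\mathfrak q\cap\mathfrak q'=0$. One has $f(1)=1$, $df(1)=\theta$ and
$$f(e^bge^a)=e^{\theta(b)}f(g)\,e^{\theta(a)},\qquad a\in\mathfrak q,\ b\in\mathfrak q'.\tag{1.1}$$
Choose a Cartan subalgebra and positive roots, with half sum $\rho$. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$.

**Lemma 2.** *There is a dominant weight $\lambda$ such that $f^n$ is a matrix coefficient of $V_{n\lambda}$ for all $n\ge1$.*

*Proof.* The products $e^be^a$ fill a neighborhood of $1$. So a regular function with the same transformation law as $f^n$ is a multiple of $f^n$. This applies to the isotypic components of $f^n$. Hence only one of them is non-zero, of highest weight $\lambda_n$ say.

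Put $\lambda=\lambda_1$, so that $\lambda_n\le n\lambda$. Some two-sided translate of $f$, restricted to the maximal torus, contains the character $\lambda$. Its $n$-th power contains $n\lambda$, so $n\lambda\le\lambda_n$. ∎

**Lemma 3.** *The semisimple part $z_s$ of $z$ is conjugate to $\lambda$, and $B(\lambda,\lambda)=B(\lambda,2\rho)$.*

*Proof.* Let $p$ be a homogeneous invariant polynomial of degree $d$ on $\mathfrak g^*$. Its symmetrization $D_p$ is central in the enveloping algebra, and acts on $V_{n\lambda}$ by $n^dp(\lambda)+O(n^{d-1})$. On the other hand $(D_pf^n)(1)=n^dp(\theta)+O(n^{d-1})$. Thus $p(\theta)=p(\lambda)$ for all $p$, which proves the first assertion.

By (1.1) and the Campbell–Hausdorff formula,
$$\log f(e^x)=\theta(x)+\tfrac12\,\theta([\pi x,x])+O(|x|^3).$$
Let $(x_i)$ be an orthonormal basis of $\mathfrak g$. Then
$$\sum_i\theta([\pi x_i,x_i])=\sum_iB([z,\pi x_i],x_i)=\operatorname{tr}(\operatorname{ad}z\circ\pi)=B(z,z).$$
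So the Casimir operator applied to $f^n$ has the value $(n^2+n)B(z,z)$ at $1$. By Lemma 2 this value is also $n^2B(\lambda,\lambda)+nB(\lambda,2\rho)$. ∎

**Lemma 4.** *Let $\mathfrak g_z$ be the centralizer of $z$. Then $\mathfrak g_z=(\mathfrak g_z\cap\mathfrak q)\oplus(\mathfrak g_z\cap\mathfrak q')$. Let $\chi$ be the character with differential $\theta$ of the simply connected group of $\mathfrak g_z$. For $g$ in this group and $y\in\mathfrak g$,*
$$f(g)=\chi(g),\qquad \frac{d}{ds}\Big|_{s=0}f(e^{sy}g)=\chi(g)\,\theta(y).\tag{1.2}$$

*Proof.* The algebra $\mathfrak g_z$ is the kernel of the form $\theta([x,y])$, for which $\mathfrak q$ and $\mathfrak q'$ are isotropic. This gives the decomposition.

Near the identity we can therefore write $g=e^be^a$, with $a\in\mathfrak g_z\cap\mathfrak q$ and $b\in\mathfrak g_z\cap\mathfrak q'$. By (1.1), $f(e^{sy}g)=\chi(g)f(e^{sy_1})$, where $y_1=e^{-b}y$. As $b$ commutes with $z$, we have $\theta(y_1)=\theta(y)$. So (1.2) holds near the identity, and then everywhere by analyticity. ∎

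*End of the proof of Theorem 1.* Choose the Cartan subalgebra and the positive roots so that $z_s=\lambda$. Define $\mathfrak l,\mathfrak n,\mathfrak n^-$ by means of $z_s$, and put $c=B(\lambda,\lambda)=\theta(z_s)$.

Write $f(g)=\operatorname{tr}(Tg|_{V_\lambda})$. The eigenspace of $z_s$ in $V_\lambda$ for the eigenvalue $c$ is the highest weight line. An element $y\in\mathfrak l$ acts on this line by $B(z_s,y)$. Let $E$ be the spectral projection onto it. Take $g=e^{tz_s}$ in (1.2) and compare the coefficients of $e^{tc}$. We get $\operatorname{tr}(TE)=1$ and
$$\theta(y)=\operatorname{tr}(TyE)=B(z_s,y),\qquad y\in\mathfrak l .$$
So the nilpotent part of $z$, which belongs to $\mathfrak l$, is orthogonal to $\mathfrak l$. It is therefore zero. This proves a), and $\mathfrak g_z=\mathfrak l$.

By Lemma 3, $c=B(\lambda,2\rho)=\operatorname{tr}_{\mathfrak n}z$. This is the largest eigenvalue of $z$ on $\bigwedge\mathfrak g$, and its eigenspace is $\bigwedge^{\rm top}\mathfrak n\wedge\bigwedge\mathfrak l$. Now $f(g)=\langle v^*,gv\rangle$, where $v$ spans $\bigwedge^{\rm top}\mathfrak q$ and $v^*$ is a linear form. Since $f(e^{tz})=e^{tc}$, the vector $v$ has a non-zero component in that eigenspace. Hence $\mathfrak q$ projects onto $\mathfrak n$ along $\mathfrak p^-$. Exchanging $\mathfrak q$ and $\mathfrak q'$ changes $z$ into $-z$, so b) follows.

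By b), the dimensions of $\mathfrak q_1$ and $\mathfrak q_1'$ add up to $\dim\mathfrak l$. By Lemma 4, so do those of their subspaces $\mathfrak q\cap\mathfrak l$ and $\mathfrak q'\cap\mathfrak l$. Hence $\mathfrak q_1,\mathfrak q_1'\subset\mathfrak l$. By (1.2), $f$ does not vanish on $L$, and c) follows.

By Proposition 1, $\mathfrak q_1$ is reductive, hence unimodular. Moreover $\mathfrak q/\mathfrak q_1\cong\mathfrak n$ as a $\mathfrak q_1$-module. So $\theta=\operatorname{tr}_{\mathfrak n}$ on $\mathfrak q_1$. Similarly $\theta=-\operatorname{tr}_{\mathfrak n^-}=\operatorname{tr}_{\mathfrak n}$ on $\mathfrak q_1'$. This proves d). ∎

## 2. Complex structures on a real reductive Lie algebra: Descent

Let $\mathfrak q\in\mathcal J$, and apply Theorem 1 with $\mathfrak q'=\sigma\mathfrak q$. Since $\sigma\pi\sigma=1-\pi$, we have $\sigma z=-z$. So $z$ is the only element of $i\mathfrak g_0$ such that
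$$B(z,x)=\operatorname{tr}_{\mathfrak q}x,\qquad x\in\mathfrak q.\tag{2.1}$$
Moreover $\mathfrak p^-=\sigma\mathfrak p$ and $\mathfrak q_1'=\sigma\mathfrak q_1$. The uniqueness in Proposition 1 gives $\mathfrak e'=\sigma\mathfrak e$ and $\psi'=\sigma\psi\sigma$, whence $\psi'\psi=(\sigma\psi)^2$. Thus $(\mathfrak p,\mathfrak e,\psi)$ is a bottom. We call it **the bottom of $\mathfrak q$**. It depends equivariantly on $\mathfrak q$.

For any bottom, define $z_{\mathfrak p}\in\mathfrak c$ by $B(z_{\mathfrak p},x)=\operatorname{tr}_{\mathfrak n}x$ for $x\in\mathfrak l$. This element lies in $i\mathfrak g_0$ and has positive eigenvalues on $\mathfrak n$. By Theorem 1 d), $z=z_{\mathfrak p}$.

**Remark 1.** Every $\mathfrak p$ which occurs in a bottom contains a Borel subalgebra opposite to its conjugate. One may take $\mathfrak b^+\oplus\sigma\mathfrak b^-\oplus\mathfrak c\oplus\mathfrak n$, with $\mathfrak b^\pm$ opposite Borel subalgebras of $\mathfrak u$. Such Borel subalgebras of $\mathfrak g$ always exist, and form finitely many $G_0$-classes [W]. For each of them, $-\sigma$ induces an involution $\tau$ of the simple roots. The pairs $(\mathfrak p,\mathfrak u)$ containing it correspond to the sets $S$ of simple roots such that $S$ and $\tau S$ are disjoint and mutually orthogonal. Homomorphisms between two semisimple Lie algebras form finitely many conjugacy classes, each of which is open.

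**Lemma 5.** *Fix a bottom. Then $\mathfrak r$ is a complex structure with this bottom. Let $\Phi:\mathfrak r\to\sigma\mathfrak r$ be linear. Its graph is a subalgebra if and only if (0.1) holds. In that case, (0.2) is equivalent to $\operatorname{tr}_{\mathfrak q_\Phi}=B(z_{\mathfrak p},\cdot)$ on $\mathfrak q_\Phi$.*

*Proof.* By Proposition 1, $\mathfrak l=\mathfrak q_1\oplus\sigma\mathfrak q_1$, so $\mathfrak r\in\mathcal J$. As $\mathfrak q_1$ is unimodular, $\mathfrak r$ satisfies (2.1) with $z=z_{\mathfrak p}$. This identifies its bottom.

Equation (0.1) says that $[x+\Phi x,y+\Phi y]$ belongs to the graph. The trace of $x+\Phi x$ on $\mathfrak q_\Phi$ is then the trace of the endomorphism
$$v\mapsto[x,v]+[\Phi x,v]'+[x,\Phi v]'$$
of $\mathfrak r$. The first two terms contribute $B(z_{\mathfrak p},x+\Phi x)$, since $z_{\mathfrak p}$ is the Koszul element of $\mathfrak r$. ∎

**Proposition 2.** *Every $\mathfrak q\in\mathcal J$ equals $\mathfrak q_\Phi$ for a unique $\Phi$ in the variety $X$ attached to its bottom.*

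*Proof.* One has $\mathfrak p^-=\mathfrak q_1\oplus\sigma\mathfrak r$. By Theorem 1 b) and c), $\mathfrak q$ contains $\mathfrak q_1$ and is supplementary to $\sigma\mathfrak r$. So it is the graph of a map $\Phi$ which vanishes on $\mathfrak q_1$. Lemma 5 and (2.1) show that $\Phi\in X$. ∎

**Proposition 3.** *Let $\mathfrak q,\tilde{\mathfrak q}\in\mathcal J$ have the same $\mathfrak p$. Then $L\mathfrak q\subset G_0\mathfrak q$. If $\mathfrak q$ and $\tilde{\mathfrak q}$ are conjugate under $G$, they are conjugate under $L$.*

*Proof.* Let $\mathfrak l_0=\mathfrak l\cap\mathfrak g_0$. By completeness, $l\mathfrak q_1$ meets its conjugate trivially for all $l\in L$. Therefore $\mathfrak l_0\oplus l\mathfrak q_1=\mathfrak l$. So all the double cosets $L_0lQ_1$ are open in $L$, and $L=L_0Q_1$. This gives the first assertion.

Suppose that $g\mathfrak q=\tilde{\mathfrak q}$. Consider the conjugates of $\mathfrak p^-$ whose sum with $\tilde{\mathfrak q}$ is $\mathfrak g$. They form a Zariski open, hence connected, subset of $G/P^-$, in which all $\tilde Q$-orbits are open. It is thus a single orbit, and it contains $\mathfrak p^-$ and $g\mathfrak p^-$.

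Multiplying $g$ by an element of $\tilde Q$, we may assume that $g\in P^-$. Then $gz-z$ lies in $\mathfrak n^-$, so it is orthogonal to $\mathfrak p^-$. By (2.1) it is also orthogonal to $\tilde{\mathfrak q}$. Hence $gz=z$, and $g\in L$. ∎

**Lemma 6.** *Let $\mathfrak q^k\to\mathfrak q$ in $\mathcal J$. After conjugating $\mathfrak q^k$ by elements of $G_0$ tending to $1$, the structures $\mathfrak q^k$ and $\mathfrak q$ have the same $\mathfrak p$ and the same $\mathfrak u$ for large $k$. Moreover $\mathfrak q_1^k\to\mathfrak q_1$.*

*Proof.* The projections $\pi_k$ converge to $\pi$, so the Koszul elements $z_k$ converge to $z$. By Theorem 1 d), they lie in finitely many $G$-orbits, and these orbits are closed. So $z_k\in Gz\cap i\mathfrak g_0$ for large $k$. In this real manifold $G_0z$ is open. We may therefore arrange that $z_k=z$.

Then $\mathfrak q_1^k=\pi_k(\mathfrak l)$ tends to $\mathfrak q_1$. With $\mathfrak m=[\mathfrak l,\mathfrak l]$, also $\mathfrak q_1^k\cap\mathfrak m=\pi_k(\mathfrak m)$ tends to $\mathfrak q_1\cap\mathfrak m$. For large $k$ it is thus a graph over $\mathfrak u$, and its conjugate is a graph over $\sigma\mathfrak u$. Apply the uniqueness in Proposition 1. ∎

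## 3. Complex structures on a real reductive Lie algebra: Lifting

Fix a bottom, and put $z=z_{\mathfrak p}$. Write $z=w-\sigma w$ with $w\in\mathfrak q_1$, and put
$$y=w+\sigma w=2w-z\in\mathfrak g_0 .\tag{3.1}$$
The following proposition shows that transversality to the conjugate is automatic.

**Proposition 4.** *Let $\Phi\in X$. Then $\mathfrak q_\Phi$ is a complex structure with the given bottom, and $e^{-ty}\mathfrak q_\Phi\to\mathfrak r$ as $t\to+\infty$.*

*Proof.* The element $w$ lies in the subalgebra $\mathfrak q_\Phi$ and commutes with $z$. So $e^{-ty}\mathfrak q_\Phi=e^{tz}\mathfrak q_\Phi$, which is the graph of $e^{tz}\Phi e^{-tz}$.

The map $\Phi$ vanishes on $\mathfrak q_1$. It sends $\mathfrak n$, where the eigenvalues of $z$ are positive, to $\sigma\mathfrak r$, where they are non-positive. Hence $e^{tz}\Phi e^{-tz}\to0$.

It follows that $e^{-ty}\mathfrak q_\Phi$ is supplementary to its conjugate for large $t$. Since $e^{-ty}$ commutes with $\sigma$, so is $\mathfrak q_\Phi$. By Lemma 5 and (2.1), its Koszul element is $z$. Finally $\mathfrak q_\Phi\cap\mathfrak p^-=\mathfrak q_1$. ∎

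*Proof of Theorem 2.* Part (i) follows from Propositions 2 and 4.

An element $l\in L$ preserves $\mathfrak e$ and transforms $\psi$ into $l\psi l^{-1}$. Precomposing $\psi$ with an inner automorphism of $\mathfrak e$ amounts to composing it with an inner automorphism of $\sigma\mathfrak u$. So (ii) follows from Proposition 3, applied to the structures $\mathfrak r$. Part (iii) also follows from Proposition 3. ∎

**Remark 2.** Taking $x\in\mathfrak q_1$ in (0.1), we see that $\Phi$ induces a morphism of $\mathfrak q_1$-modules $\mathfrak n\to\mathfrak p^-/\mathfrak q_1$. Choose a Cartan subalgebra of $\mathfrak l$ containing $\mathfrak c$ and $\psi_s(\mathfrak a)$. Then $X=\{0\}$, unless one of the finitely many weights of $\mathrm{Hom}(\mathfrak n,\mathfrak p^-)$ vanishes on the graph of $\psi_s|_{\mathfrak a}$. These weights are all negative on $z$.

*Proof of Theorem 3.* (i) We use the following result of [R]. Under a complex reductive group, a tuple of elements of the Lie algebra has a closed orbit if and only if the algebraic hull of the subalgebra it generates is the Lie algebra of a reductive subgroup. So the $\mathrm{Int}(\sigma\mathfrak u)$-class of $\psi$ is closed exactly when $\psi=\psi_s$.

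The nilpotent parts of the elements of $\psi(\mathfrak a)$ commute with each other and lie in the reductive centralizer of $\psi_s(\mathfrak e)$. A one-parameter subgroup of this centralizer contracts them to $0$. Hence the class of $\psi_s$ lies in the closure of the class of $\psi$, and it is the unique closed class there.

By Proposition 4 and Theorem 2 (ii), the closure of $G_0\mathfrak q_\Phi$ thus contains $(\mathfrak p,\mathfrak e,\psi_s,0)$. So a closed orbit has $\Phi=0$ and $\psi=\psi_s$.

Now let $\tilde{\mathfrak q}$ be any point of the closure of $G_0\mathfrak q_\Phi$. By Lemma 6 and Proposition 3, we may assume after conjugation that $\tilde{\mathfrak q}$ has the parabolic subalgebra $\mathfrak p$ and is a limit of elements of $L\mathfrak q_\Phi$. Then $\tilde{\mathfrak e}=\mathfrak e$, and $\tilde\psi$ lies in the closure of the class of $\psi$. If $\Phi=0$, then $\tilde{\mathfrak q}\supset\mathfrak n$, that is $\tilde\Phi=0$. This shows that the orbit of $(\mathfrak p,\mathfrak e,\psi_s,0)$ is closed, and that it is the only closed orbit in the closure.

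(ii) The data in the statement are locally constant, by Lemma 6 and Remark 1. Conversely, Proposition 4 joins $\mathfrak q_\Phi$ to $\mathfrak r$ by a path in $\mathcal J$. Next, one deforms $\psi|_{\mathfrak a}$ linearly to $0$. Finally, the complex structures with a given orientation on a real vector space form a connected set. ∎

*Proof of Theorem 4 (i) and (ii).* Suppose that a $\sigma$-stable Cartan subalgebra $\mathfrak h$ normalizes $\mathfrak q_\Phi$. Then it centralizes $z$, so $z\in\mathfrak h\subset\mathfrak l$. Hence $\mathfrak q_\Phi$ is stable under $\operatorname{ad}z$, and $\Phi=0$. Put $\mathfrak t=\mathfrak h\cap\sigma\mathfrak u$. Then
$$[\mathfrak t,\psi(\mathfrak e)]=[\mathfrak t,\mathfrak q_1]\subset\mathfrak q_1\cap\sigma\mathfrak u=0 .$$
So $\psi(\mathfrak e)\subset\mathfrak t$, which gives $\psi(\mathfrak u)=0$ and $\psi=\psi_s$.

Conversely, under these conditions $\psi(\mathfrak e)$ lies in a Cartan subalgebra $\mathfrak t$ of $\sigma\mathfrak u$, and $\mathfrak t\oplus\sigma\mathfrak t\oplus\mathfrak c$ normalizes $\mathfrak r$. The second assertion of (i) now follows from Theorem 3 (ii).

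Let $\mathfrak g_0$ be inner. The elliptic element $iz$ lies in a Cartan subalgebra $\mathfrak h$ whose roots are all imaginary. So $\sigma$ preserves each simple ideal of $\mathfrak l$, whence $\mathfrak u=0$ and $\mathfrak l=\mathfrak h$. An imaginary weight which vanishes on $\mathfrak a$ vanishes on $\sigma\mathfrak a$, so it is zero. By Remark 2, $X=\{0\}$, and every structure is regular.

Let $\mathfrak g_0$ be non-inner. Take for $\mathfrak p=\mathfrak h\oplus\mathfrak n$ a Borel subalgebra opposite to its conjugate. Some simple root $\alpha$ is not imaginary, and then $\alpha$ and $\sigma\alpha$ are linearly independent. As $\dim\mathfrak h$ is even, there is $\mathfrak a\subset\ker\alpha$ with $\mathfrak h=\mathfrak a\oplus\sigma\mathfrak a$. Denote root vectors by $e_\gamma$, and consider
$$\mathfrak a\oplus\mathbb C(e_\alpha+e_{-\alpha})\oplus\bigoplus_{\gamma>0,\ \gamma\ne\alpha}\mathbb Ce_\gamma .$$
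This is a subalgebra, and it satisfies (2.1) with $z=z_{\mathfrak p}$. It is therefore $\mathfrak q_\Phi$ for a non-zero $\Phi\in X$, and it is not regular. Examples of this kind appear in [Sa] and [FGM]. ∎

**Remark 3.** Some components of $\mathcal J$ contain no regular structure. For $\mathfrak g_0=\mathfrak{sl}(9,\mathbb R)$, write $\mathbb C^9=V_1\oplus V_2\oplus\mathbb C\oplus\bar V_2\oplus\bar V_1$ with $\dim V_i=2$, and let $\mathfrak p$ be the stabilizer of the corresponding flag. Take $\mathfrak u=\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)$. Let $\psi$ send $\mathfrak{sl}(V_1)$ isomorphically onto $\mathfrak{sl}(\bar V_2)$ and vanish on $\mathfrak{sl}(V_2)\oplus\mathfrak a$.

**Lemma 7.** *Let $x,v$ be independent elements of $\mathfrak q\in\mathcal J$ with*
$$[x,\sigma x]=[v,\sigma v]=0,\qquad [x,v]=cv,\qquad[\sigma x,v]=c'v,\qquad c+\overline{c'}\neq0 .$$
*Then no left-invariant Hermitian metric satisfies $\partial\bar\partial\omega=0$.*

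*Proof.* Restrict $\omega$ to the subalgebra spanned by $x,v,\sigma x,\sigma v$. The dual $(1,0)$-forms satisfy $d\xi=0$ and $d\eta=-(c\xi+c'\bar\xi)\wedge\eta$. So $\partial\bar\partial$ kills $\xi\wedge\bar\xi$, $\xi\wedge\bar\eta$ and $\eta\wedge\bar\xi$, while
$$\partial\bar\partial(\eta\wedge\bar\eta)=|c+\overline{c'}|^2\,\xi\wedge\bar\xi\wedge\eta\wedge\bar\eta .$$
The coefficient of $\eta\wedge\bar\eta$ in $\omega$ is non-zero. ∎

*Proof of Theorem 4 (iii).* Suppose that $\mathfrak u\ne0$. As $\sigma\psi$ is nilpotent, $\psi$ vanishes on a simple ideal of $\mathfrak u$. This ideal lies in $\mathfrak q_\Phi$ and commutes with its conjugate. Lemma 7 applies to a Borel subalgebra of an $\mathfrak{sl}_2$ inside it.

Suppose that $\mathfrak u=0$, so that $\mathfrak l$ is a Cartan subalgebra. Among the non-imaginary roots, choose $\gamma$ with $\operatorname{Re}\gamma(y)$ maximal, where $y$ is given by (3.1). Replacing $\gamma$ by $\sigma\gamma$ if necessary, we may assume $\gamma>0$. The maximum is non-negative, so it also bounds the real parts for the imaginary roots and for the zero weight.

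The map $\Phi$ commutes with $\operatorname{ad}w$. So a weight $\beta$ occurring in $\Phi e_\gamma$ satisfies $\beta(w)=\gamma(w)$, and then
$$\beta(y)-\gamma(y)=\gamma(z)-\beta(z)>0 .$$
This is impossible, hence $e_\gamma\in\mathfrak q_\Phi$.

The form $\gamma+\sigma\gamma$ is non-zero and fixed by $\sigma$. It is therefore not a root, and it does not vanish on $\mathfrak a$. Apply Lemma 7 to $v=e_\gamma$ and to $x\in\mathfrak a$ with $(\gamma+\sigma\gamma)(x)\neq0$. ∎

*Proof of Theorem 4 (iv).* Since $\mathfrak g_0$ is unimodular, a metric is balanced if and only if $\sum[x_i,\sigma x_i]=0$ for an orthonormal basis $(x_i)$ of $\mathfrak q$. For $\xi\in i\mathfrak g_0$, consider the Hermitian form $h_\xi(x)=B(\xi,[x,\sigma x])$ on $\mathfrak q$. By separation of convex sets, it suffices to prove that $h_\xi\ge0$ implies $\xi=0$.

This property is open and $G_0$-invariant. By Proposition 4 we may assume $\mathfrak q=\mathfrak r$. As $\mathfrak g$ is simple, $\mathfrak n\neq0$ and $\mathfrak l$ acts faithfully on $\mathfrak n$. Let $h_\xi\ge0$. Averaging over the circle $e^{itz}$ gives $h_{\xi_0}\ge0$, where $\xi_0$ is the component of $\xi$ in $\mathfrak l$.

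We first show that $\xi_0=0$. The elements of $i\mathfrak l_0$ whose form is non-negative on $\mathfrak n$ make up a closed $L_0$-stable cone. By faithfulness it contains no line. Let $x\in\mathfrak u$ be nilpotent. If $[x,\xi_0]\ne0$, the leading terms of $e^{tx}e^{\bar t\sigma x}\xi_0$, as $t\to\infty$ in $\mathbb C$, give a line in this cone. Hence $\xi_0\in\mathfrak c$.

Use the Borel subalgebra of Remark 1 and its $\sigma$-stable Cartan subalgebra. If $\gamma$ is a non-imaginary root of $\mathfrak n$, then $[e_\gamma,\sigma e_\gamma]=0$. So $e_\gamma$ is in the kernel of $h_{\xi_0}$, and pairing it with $\sigma e_{-\gamma}$ gives $\gamma(\xi_0)=0$. Thus $\xi_0$ is killed by all non-imaginary roots. Their span is non-zero and stable under the Weyl group, so $\xi_0=0$.

The average of the non-negative form $h_\xi$ is now zero, hence $h_\xi=0$. Let $\eta$ be an eigencomponent of $\xi$ for $\operatorname{ad}z$, with positive eigenvalue. It is orthogonal to $[\mathfrak r,\sigma\mathfrak r]$, so it commutes with $\mathfrak n$ and with $\mathfrak q_1$.

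By completeness $L=(\sigma Q_1)Q_1$, so the function $l\mapsto B(\sigma\eta,l\eta)$ is constant on $L$. Taking $l=e^{tz}$ shows that it is zero. The center of $\mathfrak n$ is an irreducible $L$-module, in duality with the center of $\mathfrak n^-$. Hence $\eta=0$. By conjugation the negative components vanish too, and $\xi=0$. ∎

We end by showing how large the set of non-closed orbits can be.

**Proposition 5.** *Let $\mathfrak g_0=\mathfrak{sl}(n,\mathbb C)$. Each commutative associative unital complex algebra $A$ of dimension $n$ defines a complex structure $\mathfrak q_A$. All these structures have the same bottom, and two of them are conjugate if and only if the algebras are isomorphic.*

*Proof.* Identify $A$ with $\mathbb C^n$ so that the first basis vector is $1$ and the others span the elements of trace zero. Let $\mathfrak k_A\subset\mathfrak{sl}_n$ consist of the multiplications by elements of trace zero. Let $\mathfrak k$ be the stabilizer of the line $\mathbb C1$. Then $\mathfrak{sl}_n=\mathfrak k\oplus\mathfrak k_A$.

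The form $x\mapsto nx_{11}$ equals $\operatorname{tr}_{\mathfrak k}$ on $\mathfrak k$ and vanishes on the abelian algebra $\mathfrak k_A$. So the Koszul element of this pair does not depend on $A$, and its centralizer lies in $\mathfrak k$.

Write $\mathfrak g=\mathfrak{sl}_n\times\mathfrak{sl}_n$, with $\sigma(x_1,x_2)=(\bar x_2,\bar x_1)$. Then $\mathfrak q_A=\mathfrak k\times\bar{\mathfrak k}_A$ is a complex structure whose bottom does not depend on $A$. An isomorphism of algebras preserves $\mathfrak k$, and so conjugates the corresponding structures. Conversely, the conjugacy class of $\mathfrak k_A$ determines the algebra $\mathbb C\,\mathrm{Id}\oplus\mathfrak k_A\cong A$. ∎

By [P], these algebras depend on $\frac2{27}n^3+O(n^{8/3})$ parameters. All the corresponding complex structures degenerate to one regular structure.
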